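# Incentives for Early Arrival in Cost Sharing: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an online cost sharing game, players join one at a time, and the cost incurred so far must be divided among those present. Zhang *et al.* [7] proved that every monotone cost function admits a mechanism in which shares never rise, delaying never helps, and a uniformly random arrival order gives each player her Shapley value in expectation.

We give a short, self-contained proof. For 0-1 valued costs, we reorder the players by filling a row of slots from both ends, and charge marginal costs in the new order. The end used at each step is chosen without looking at who is next, so the reordering is clearly a bijection. Both incentive properties follow from a one-line test for who pays. A test of the same form gives a short proof for the shuffle mechanisms of [7] themselves. General cost functions follow by integrating over thresholds.

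## 1 Introduction

When a group shares the cost of a service and its members join at different times, the sharing rule affects when they choose to join. Three requirements are natural. A player's share should not rise after she has joined (*online individual rationality*, OIR). She should not gain by joining later (*incentives for early arrival*, I4EA). Her average share over all arrival orders should be her Shapley value (*Shapley fairness*, SF).

Ge *et al.* [3] introduced these requirements for value sharing, where they cannot always be met together. Zhang *et al.* [7] showed that for cost sharing they can be met for **every** monotone cost function. Their proof inserts each newcomer into a shuffled order and charges marginal costs in that order. They obtain SF by undoing the insertions case by case, and I4EA from two lemmas and a nested case analysis. We know of no other proof in the literature.

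The shuffle rules of [7] must keep the relative order of the earlier players whenever someone arrives. The theorem does not need this, since OIR constrains only the shares. Dropping the requirement allows a reordering whose inverse is obvious.

Our contributions are as follows.

- For 0-1 valued costs, we describe the *two-ended cost sharing mechanism* (TE-CS) and prove OIR, SF and I4EA with one lemma and three short paragraphs.
- We reprove the theorems of [7] about their particular mechanisms, SFS-CS and the class GSFS-CS. Here too, I4EA needs no case analysis.
- We include the passage to general costs, so that no result is assumed from elsewhere.

Section 2 gives the model and Section 3 treats 0-1 valued costs. Section 4 treats the mechanisms of [7], and Section 5 treats general costs. **The existence theorem uses only Sections 2, 3 and 5.**

### 1.1 Other Related Work

The theorem is due to [7], as is the idea of obtaining SF from marginal costs in a bijectively reordered sequence. The shares of TE-CS coincide with those of one member of their class (Remark 1). What is new is the two-ended description, the two tests for who pays, and the proofs based on them. The reduction to 0-1 valued functions is the greedy monotone decomposition of [3], written as an integral. Its threshold form also appears in [1].

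Our procedure grows one set while shrinking another, as does the double greedy algorithm for submodular maximization [2], although the decision rule and the analysis differ. The proof of SF is an instance of the standard principle of deferred decisions.

Later work on early arrival has mostly concerned value sharing. Zhao [8] discusses applications, Ge, Zhang and Zhao [4] study fairness within a single order, and Aziz, Guo and Sun [1] study further participation axioms. Lim [5] considers deferred entry when signed payments are allowed.

## 2 The Model

We use the model of [7]. A game $(N,c,\pi)$ consists of a finite player set $N$, a cost function $c:2^N\to\mathbb R_{\ge0}$, and an arrival order $\pi$ from the set $\Pi(N)$ of all orders of $N$. We always assume that $c(\emptyset)=0$ and that $c$ is monotone: $c(T)\le c(S)$ whenever $T\subseteq S$.

- We write $S+i$ for $S\cup\{i\}$, and use a sequence of players to denote its underlying set when convenient.
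- A *prefix* of an order is the set of its first $k$ players, for some $k\ge 0$.
- The *local game* on a prefix $S$ of $\pi$ is $(S,c_{|S},\pi_{|S})$, obtained by restricting $c$ and $\pi$ to $S$.
- $L_i$ is the set of players who come after $i$ in $\pi$.

**Definition 1 (Marginal Cost and Shapley Value [6]).** If $P$ is the set of players before $i$ in $\pi$, then $\mathtt{MC}_i(c,\pi)=c(P+i)-c(P)$. The Shapley value $\mathtt{SV}_i(c)$ is the average of $\mathtt{MC}_i(c,\pi)$ over $\pi\in\Pi(N)$.

**Definition 2 (Mechanism).** An online cost sharing mechanism $\phi$ assigns to each game shares $\phi_i(N,c,\pi)\ge0$ that sum to $c(N)$. When exactly the prefix $S$ has arrived, it charges the shares of the local game on $S$.

**Definition 3 (Properties).** The mechanism $\phi$ is

- **OIR** if $\phi_i(S,c_{|S},\pi_{|S})\le\phi_i(T,c_{|T},\pi_{|T})$ for all prefixes $T\subseteq S$ of $\pi$ and all $i\in T$;
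- **I4EA** if $\phi_i(N,c,\pi)\le\phi_i(N,c,\tau)$ whenever $\tau$ is obtained from $\pi$ by moving $i$ to a later position;
- **SF** if the average of $\phi_i(N,c,\pi)$ over $\pi\in\Pi(N)$ is $\mathtt{SV}_i(c)$ for every $i$.

A local game is itself a game, so it suffices to check OIR for $S=N$.

## 3 0-1 Valued Cost Functions

In this section and the next, $c$ takes values in $\{0,1\}$. Call a set *free* if its cost is $0$. Subsets of free sets are free.

### 3.1 Cost Sharing by Reordering

Suppose we map each arrival order $\pi$ to an *image ordering* $\pi'$ of the same players and charge $i$ the amount $\mathtt{MC}_i(c,\pi')$. These shares are nonnegative and sum to $c(N)$. If $c(N)=1$, exactly one player has share $1$, and we say that she *pays*. Otherwise nobody pays.

If $\pi$ can be recovered from $\pi'$, then $\pi\mapsto\pi'$ is a bijection of $\Pi(N)$, and SF holds by the definition of the Shapley value. OIR says that a player who pays also pays in every local game containing her. I4EA says that a player who pays still pays if she delays.

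### 3.2 Two-Ended Cost Sharing Mechanism

> **The two-ended rule.** Start with a row of $|N|$ empty slots. The players take turns in the order $\pi$. At each turn, let $F$ be the set of players sent to the front so far, and let $U$ be the set of unplaced players, including the current one. A *blocker* is a player $j\in U$ with $c(F+j)=1$.
>
> - If there is no blocker, the current player goes to the **front**: she takes the leftmost empty slot.
> - If there is a blocker, the current player goes to the **back**: she takes the rightmost empty slot.
>
> The completed row, read from left to right, is $\pi'$.

**Definition 4.** The *two-ended cost sharing mechanism* (TE-CS) charges marginal costs in this image ordering.

After each arrival the rule is run afresh on the local game, so it never uses information about future players. Note that the choice between front and back depends only on the sets $F$ and $U$, and not on which member of $U$ is the current player.

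**Theorem 1.** *TE-CS is OIR, SF and I4EA on all 0-1 valued monotone games.*

**Example 1.** Take the three-player game from [7] in which $c(S)=1$ exactly when $A\in S$ or $\{B,C\}\subseteq S$.

| $\pi$ | $ABC$ | $ACB$ | $BAC$ | $BCA$ | $CAB$ | $CBA$ |
|---|---|---|---|---|---|---|
| $\pi'$ | $BCA$ | $CBA$ | $CAB$ | $ACB$ | $BAC$ | $ABC$ |
| who pays | $C$ | $B$ | $A$ | $A$ | $A$ | $A$ |

The order $BC$ has image $BC$, whereas $BCA$ has image $ACB$. An arrival can thus change the relative order of earlier players, which the shuffle rules of [7] forbid.

### 3.3 Proofs of Properties of TE-CS

Let $F_i$ be the set $F$ at the start of $i$'s turn.

**Lemma 1.** *Player $i$ pays if and only if*
$$c(F_i+i)=1\quad\text{and}\quad c(F_i\cup L_i)=0. \tag{1}$$

*Proof.* If $i$ goes to the front, then $c(F_i+i)=0$ and the players before her in $\pi'$ are those of $F_i$. So she does not pay, and (1) fails.

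If $i$ goes to the back, the players before her in $\pi'$ are exactly those of $F_i\cup L_i$. If this set is not free, she does not pay, and (1) fails. If it is free, no member of $L_i$ is a blocker at her turn, so she must be the blocker herself. Then (1) holds, and she pays by monotonicity. ∎

By monotonicity, (1) remains true if $F_i$ stays the same and $L_i$ shrinks. Both incentive properties follow from this.

#### 3.3.1 OIR

Suppose $i$ pays, and let $T$ be a prefix of $\pi$ containing her. Every $j\notin T$ lies in $L_i$. Up to and including $i$'s turn, $F+j$ is contained in the free set $F_i\cup L_i$, so $j$ is not a blocker. Deleting the players outside $T$ therefore changes none of these decisions. Thus $F_i$ stays the same and $L_i$ shrinks, and $i$ pays in the local game on $T$.

#### 3.3.2 SF

Given $\pi'$, replay the rule from $F=\emptyset$ and $U=N$. At each turn, $F$ and $U$ determine which slot is filled. The occupant of that slot in $\pi'$ is the current player, and knowing her lets us update $F$ and $U$. This recovers $\pi$.

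#### 3.3.3 I4EA

Suppose $i$ pays, and move her later. The turns before her old position see the same sets $F$ and $U$ as before, so they again end with $F=F_i$. By (1), $i$ is now a blocker. Everyone who overtakes her therefore goes to the back, leaving $F$ unchanged. Thus $F_i$ stays the same and $L_i$ shrinks, and $i$ still pays.

This proves Theorem 1. ∎

## 4 A Class of Shuffle-Based Cost Sharing Mechanisms

The theorems of [7] are stated for particular mechanisms. We now prove them in that form, independently of Section 3.3.

A *coordinate function* $\mathtt{cd}$ maps each $\Pi(S)$ bijectively to itself, in such a way that $\mathtt{cd}([\beta,j])$ is always $\mathtt{cd}(\beta)$ with $j$ inserted somewhere. Fix a coordinate function $\mathtt{cd}_m$ for each player $m$, and one more, $\mathtt{cd}_0$.

> **The shuffle rule of [7].** Start with an empty ordering $\pi'$, and insert each newcomer $j$ as follows.
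>
> - **Case 1.** If $\pi'$ has a free prefix $Q$ with $c(Q+j)=1$, insert $j$ right after the shortest such prefix.
> - **Case 2.** Otherwise, let $m$ be the latest player handled by Case 1, and let $[\alpha,m,\gamma]$ be the ordering just after her insertion. Let $\beta$ list the arrivals since $m$, ending with $j$. Insert $j$ so that
> $$\pi'=[\alpha,\ \mathtt{cd}_m(\beta),\ m,\ \gamma]. \tag{2}$$
> If there is no such $m$, let $\beta$ list all arrivals so far, and insert $j$ so that $\pi'=\mathtt{cd}_0(\beta)$.

Charging marginal costs in $\pi'$ gives **GSFS-CS**. If every coordinate function is reversal, Case 2 puts $j$ immediately before the previous arrival, which gives **SFS-CS**. In [7], $m$ is described as the current marginal player of $\pi'$. Part (a) of the next lemma shows that the two descriptions agree. Note that (2) also holds just after $m$ arrives, with $\beta$ empty.

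**Lemma 2.**

*(a) Until Case 1 first occurs, nobody pays. Afterwards, $\alpha\cup\beta$ is always free and $m$ pays.*

*(b) Let $\sigma$ be the image ordering just before $i$ arrives. Then $i$ pays in $(N,c,\pi)$ if and only if $\sigma$ has a prefix $Q$ with*
$$c(Q+i)=1\quad\text{and}\quad c(Q\cup L_i)=0. \tag{3}$$

*Proof.* (a) The first newcomer who raises the total cost to $1$ falls under Case 1, with $Q$ the set of all earlier players. So nobody pays before Case 1 occurs. When $m$ arrives, $\alpha$ is free and $c(\alpha+m)=1$. A later newcomer who would raise the cost of $\alpha\cup\beta$ to $1$ falls under Case 1, with $Q$ the set of players before $m$. So Case 2 keeps $\alpha\cup\beta$ free, and $m$ pays by (2).

(b) If $i$ pays, then (a) gives $m=i$ and $\beta=L_i$ at the end, so $Q=\alpha$ satisfies (3). Conversely, (3) puts $i$ under Case 1 with $\alpha\subseteq Q$. As long as $m=i$, every free prefix of (2) ends before $i$, and so lies in $Q\cup L_i$. Adding the next newcomer keeps it inside this free set, so Case 1 does not apply to her. Hence $m=i$ to the end, and $i$ pays. ∎

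**Theorem 2.** *GSFS-CS, and in particular SFS-CS, is OIR, SF and I4EA on all 0-1 valued monotone games.*

*Proof.* **OIR.** By Lemma 2(a), the cost only ever passes to a newcomer.

**SF.** We recover $\pi$ from $\pi'$ by induction on $|N|$, using the reconstruction idea of [7]. If nobody pays, then $\pi=\mathtt{cd}_0^{-1}(\pi')$. Otherwise $m$ is the player who pays, and $\alpha$ is the shortest prefix of $\pi'$ with $c(\alpha+m)=1$. So $\pi'$ determines all four parts of (2), and hence $\beta$. The order $\pi$ ends with $[m,\beta]$, and the part before that has image $[\alpha,\gamma]$, so it is determined by induction.

**I4EA.** Suppose $i$ pays, with $\sigma$ and $Q$ as in (3), and let a set $D\subseteq L_i$ overtake her. The ordering she now meets is $\sigma$ with the members of $D$ inserted. Its shortest prefix $Q'$ containing $Q$ satisfies $Q\subseteq Q'\subseteq Q\cup D$. Hence $c(Q'+i)=1$, and $Q'\cup(L_i\setminus D)\subseteq Q\cup L_i$ is free. By Lemma 2(b), she still pays. ∎

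**Remark 1.** TE-CS charges the same shares as GSFS-CS with identity coordinate functions. Let $\lambda$ list the players whom the two-ended rule sends to the front, and add a last player $z$. The new run copies the old one until $z$ first becomes a blocker.

If $c(\lambda+z)=1$, this cuts $\lambda$ back to its shortest prefix $Q$ with $c(Q+z)=1$, and $z$ pays by Lemma 1. Otherwise $z$ is appended to $\lambda$, and by OIR no share changes. With identity coordinate functions, Cases 1 and 2 make exactly these updates to the longest free prefix of $\pi'$ and to the shares.

## 5 Extension to General Cost Functions

Now let $c$ be any monotone cost function. For $t\ge0$, set $c_t(S)=1$ if $c(S)>t$, and $c_t(S)=0$ otherwise. Each $c_t$ is a 0-1 valued monotone cost function, and
$$c(S)=\int_0^\infty c_t(S)\,dt. \tag{4}$$

**Definition 5.** Let $\phi$ be TE-CS or any mechanism in GSFS-CS. Its *extension* is
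$$\bar\phi_i(N,c,\pi)=\int_0^\infty\phi_i(N,c_t,\pi)\,dt.$$

The integrand is a step function that vanishes for $t\ge c(N)$, so the integral is a finite weighted sum. The greedy monotone decomposition of [3] repeatedly subtracts the least positive remaining value from all coalitions whose remaining value is positive. It produces these same functions and weights, so the extension of GSFS-CS is the mechanism eGSFS-CS of [7].

**Theorem 3.** *The extension $\bar\phi$ is OIR, SF and I4EA. In particular, every monotone cost function admits an online cost sharing mechanism with all three properties.*

*Proof.* The shares are nonnegative, and by (4) they sum to $c(N)$. Since $(c_{|S})_t=(c_t)_{|S}$, the shares in a local game are the integrals of the shares in the corresponding local games of $c_t$. The inequalities defining OIR and I4EA hold for each $c_t$ by Theorem 1 or Theorem 2, and integrating gives them for $c$. Finally, the average of $\bar\phi_i(N,c,\pi)$ over $\pi$ is $\int_0^\infty\mathtt{SV}_i(c_t)\,dt$. This equals $\mathtt{SV}_i(c)$ by (4) and the linearity of $\mathtt{SV}_i$. ∎

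## 6 Discussion

Any rule that chooses the next slot from $F$ and $U$ alone is a bijection, and therefore gives SF. The particular choice of blockers supplies the incentives. Players who arrive after the paying player are not blockers up to her turn, which gives OIR. The paying player blocks everyone who overtakes her, which gives I4EA.

For 0-1 valued costs, one run of the two-ended rule uses $O(|N|^2)$ evaluations of $c$. For general costs, the sum in Definition 5 may have exponentially many terms. The question of a polynomial-time mechanism, raised in [7], is not settled here.
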